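# A one-potential proof of the greedy bound for adaptive submodular cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al-Thani, Cui and Nagarajan proved that the greedy policy for adaptive submodular cover approximates the $p$-th moment of the cost within $(p+1)^{p+1}L^p$ for every $p\ge1$, where $L=1+\ln(Q/\eta)$. We give a self-contained one-page proof, which bounds the change of a single potential in a single greedy step. It yields the factor $(p+L)^{p+L}/L^L$, which is never larger and is strictly smaller when $L>1$. A separate short argument improves the factor for the expected cost from $4L$ to $\ln(Q/\eta)+3.39$.

## 1. The problem and the results

### The model

We use the model of [1]. There is a finite set of items. Item $i$ has a cost $c_i>0$ and a discrete random outcome $\Phi_i$. The outcomes may be correlated. We identify $\Phi$ with the set of all pairs $(i,\Phi_i)$.

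A *state* is a set $\psi$ of item–outcome pairs with $\Pr[\psi\subseteq\Phi]>0$. Conditioning on $\psi$ means conditioning on $\psi\subseteq\Phi$. We write $c(\psi)$ for the total cost of the items in $\psi$.

A utility $f\ge0$ is defined on states, and the expected gain of an item is
$$\Delta(i\mid\psi)=\mathbb E\big[f(\psi\cup\{(i,\Phi_i)\})-f(\psi)\,\big|\,\psi\big].$$
The assumptions are as follows.

- **Monotonicity:** $f(\psi)\le f(\psi')$ whenever $\psi\subseteq\psi'$.
- **Coverability:** $f(\Phi)=Q$ always.
- **Adaptive submodularity:** $\Delta(i\mid\psi')\le\Delta(i\mid\psi)$ whenever $\psi\subseteq\psi'$. (For an item already in $\psi'$ this is automatic, since the left side is $0$.)
- **Gap:** for some $\eta>0$, $f(\psi)>Q-\eta$ implies $f(\psi)=Q$.

A *policy* starts at the empty state. It selects new items one at a time, observing each outcome, until $f=Q$. The *greedy policy* selects an item attaining
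$$\lambda(\psi)=\max_i\ \Delta(i\mid\psi)/c_i .$$

Let $G$ be the cost of greedy, and let $C$ be the cost of an arbitrary policy $\sigma$ on the same $\Phi$. We take both policies to be deterministic. Randomized policies and random tie-breaking are covered by averaging over the random choices.

If $f(\emptyset)=Q$, both costs are zero, so assume $f(\emptyset)<Q$. Then $\eta\le Q$ and
$$L:=1+\ln(Q/\eta)\ge1 .$$

### Previous results

Golovin and Krause [2] introduced adaptive submodularity and claimed $\mathbb E G\le L\,\mathbb EC$. Nan and Saligrama [3] found an error in the proof. Harris and Nagarajan [4] later showed that the ratio can be at least $1.3$ when $L=1$.

For independent outcomes, Im, Nagarajan and van der Zwaan [5] proved a factor $O(L)$, and Hellerstein, Kletenik and Parthasarathy [6] proved the factor $L$. For $n$ correlated unit-cost items, Esfandiari, Karbasi and Mirrokni [7] proved $\mathbb EG\le(\mathbb EC+1)\ln(nQ/\eta)+1$.

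The best general result I know is the main theorem of Al-Thani, Cui and Nagarajan [1, Theorem 1.2]:
$$\mathbb E[G^p]\le(p+1)^{p+1}L^p\,\mathbb E[C^p]\qquad\text{for all }p\ge1 .$$
For $p=1$ the factor is $4L$. Their proof is also the simplest I know, and Zhuo and Nagarajan [8] reuse its structure in their simplified analysis of optimal decision trees.

### What is new

The main contribution is the short proof, in Section 2, of the following theorem.

**Theorem 1.** *For every policy $\sigma$ and every real $p\ge1$,*
$$\mathbb E[G^p]\ \le\ \frac{(p+L)^{p+L}}{L^L}\,\mathbb E[C^p]\ \le\ (p+1)^{p+1}L^p\,\mathbb E[C^p].$$

This contains the theorem of [1] with the same hypotheses and constants. Since $(1+p/L)^L\le e^p$, it also gives
$$\|G\|_p\le e\,(p+L)\,\|C\|_p ,$$
where $\|X\|_p=(\mathbb E[X^p])^{1/p}$. The corresponding factor in [1] has order $pL$.

Section 4 contains supplements that are not needed for Theorem 1. The main one is the following.

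**Theorem 2.** *For every policy $\sigma$, $\ \mathbb EG\le\big(\ln(Q/\eta)+2+2\ln2\big)\,\mathbb EC$.*

Up to an additive constant, this answers the closing question of [1], which asks for a $\ln Q$ approximation. The leading coefficient $1$ is optimal for polynomial-time algorithms unless P = NP, already for set cover [9].

## 2. Proof of Theorem 1

Divide $f$ and $Q$ by $\eta$, so that $\eta=1$ and $L=1+\ln Q$. The *residual* $r(\psi)=Q-f(\psi)$ then lies in $\{0\}\cup[1,Q]$.

A policy visits a state $\psi$ of its decision tree exactly when $\psi\subseteq\Phi$, because on the way to $\psi$ it inspects only items of $\psi$. So the usual **tower rule** applies: in the expectation of a sum over the steps of a policy, each term may be replaced by its conditional expectation given the state at which that step starts.

The lemma says that greedy has a good item whenever $\sigma$ is likely to be cheap.

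**Lemma.** *For every state $\psi$ and every $b>0$,*
$$r(\psi)\Pr[C\le b\mid\psi]\ \le\ \lambda(\psi)\,\mathbb E[\min(C,b)\mid\psi]\ \le\ \lambda(\psi)\,b .$$

*Proof.* Condition on $\psi$. Run $\sigma$ from the empty state, but stop before any item that would take its total cost above $b$. Track the value $f(\psi\cup\chi)$, where $\chi$ is the current state of $\sigma$.

When $\sigma$ selects $i$ at $\chi$, the conditional expected increase of this value is
$$\Delta(i\mid\psi\cup\chi)\le\Delta(i\mid\psi)\le\lambda(\psi)\,c_i .$$
The run costs at most $\min(C,b)$. By the tower rule, the expected total increase is therefore at most $\lambda(\psi)\,\mathbb E[\min(C,b)\mid\psi]$. By monotonicity, the total increase is always nonnegative, and it equals $r(\psi)$ when $C\le b$. ∎

**The potential.** Fix $0<\varepsilon<1$ and define
$$P(\psi)=c(\psi)^p\,v(\psi),\qquad 
v(\psi)=\begin{cases}r(\psi)^{\varepsilon}&\text{if }r(\psi)\ge1,\\ 1-\varepsilon&\text{if }r(\psi)=0.\end{cases}$$
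Along the greedy run, $P$ starts at $0$ and ends at $(1-\varepsilon)G^p$. The idea is that, once greedy has spent $p/\varepsilon$ times the cost of $\sigma$, the expected fall of $v$ pays for the growth of $c^p$.

**One step.** Consider a greedy step from $\psi$ to $\psi'$. Write $r,v$ for the values at $\psi$ and $r',v'$ for those at $\psi'$. Put $s=c(\psi)$ and $t=c(\psi')$. Both $s$ and $t$ are determined by $\psi$.

First,
$$v'\le v\Big(1-\varepsilon\,\frac{r-r'}{r}\Big).\tag{1}$$
If $r'\ge1$, this is Bernoulli's inequality $x^\varepsilon\le1-\varepsilon(1-x)$ at $x=r'/r$. If $r'=0$, it says only that $v\ge1$.

Call the step *late* if $C\le\varepsilon t/p$, and *early* otherwise. Let $q=\Pr[\text{late}\mid\psi]$. The greedy rule, the Lemma with $b=\varepsilon t/p$, and Bernoulli's inequality $p(1-x)\ge1-x^p$ give, in turn,
$$\varepsilon\,\mathbb E\Big[\frac{r-r'}{r}\,\Big|\,\psi\Big]
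=\frac{\varepsilon\,\lambda(\psi)\,(t-s)}{r}
\ \ge\ q\,\frac{p\,(t-s)}{t}
\ \ge\ q\,\frac{t^p-s^p}{t^p}.\tag{2}$$
By (1) and (2), $\mathbb E[P(\psi')\mid\psi]\le v\,\big(t^p-q(t^p-s^p)\big)$. Subtract $P(\psi)=v\,s^p$ and use $v\le Q^\varepsilon$:
$$\mathbb E[P(\psi')-P(\psi)\mid\psi]\ \le\ Q^\varepsilon\,(t^p-s^p)\,\Pr[\text{early}\mid\psi].\tag{3}$$

**Summing.** On every run, the early steps form an initial segment of total cost at most $pC/\varepsilon$. Their terms $t^p-s^p$ therefore telescope to at most $(pC/\varepsilon)^p$. Summing (3) by the tower rule gives
$$(1-\varepsilon)\,\mathbb E[G^p]\ \le\ Q^\varepsilon\,(p/\varepsilon)^p\,\mathbb E[C^p].$$

**The constant.** Since $Q^\varepsilon=e^{\varepsilon(L-1)}\le(1-\varepsilon)^{-(L-1)}$, we have shown that
$$\mathbb E[G^p]\le K(\varepsilon)\,\mathbb E[C^p],\qquad K(\varepsilon)=\frac{p^p}{\varepsilon^p(1-\varepsilon)^L}.$$
For $\varepsilon=\frac{p}{(p+1)L}$, Bernoulli's inequality gives $(1-\varepsilon)^L\ge1-\varepsilon L=\frac1{p+1}$. Hence $K(\varepsilon)\le(p+1)^{p+1}L^p$, strictly so if $L>1$. The minimum of $K$ is attained at $\varepsilon=\frac p{p+L}$ and equals $(p+L)^{p+L}/L^L$. This proves both inequalities of Theorem 1. ∎

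## 3. Comparison with the earlier proof

The proof in [1] works in continuous time and has five parts:

1. It writes each moment as an integral of non-completion probabilities.
2. It defines a greedy score at each time, and a gain, which integrates the expected score over a suffix of time.
3. It bounds each gain from above, using a realized score and a harmonic-sum lemma.
4. It bounds each gain from below, using a truncated optimal policy and a union bound.
5. It integrates the resulting inequalities, exchanges the order of a double integral, and solves for the greedy moment, which appears on both sides.

We keep one ingredient, the comparison with a truncated policy in part 4. This is our Lemma, proved in full above. It is essentially an inequality from [1] and goes back to the policy comparison in [2]. The idea of comparing greedy at cost $t$ with the optimum at a fixed fraction of $t$ appears in [1, 5].

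Everything else is replaced by the potential $P$ and the one-step bound (3). The proof uses no continuous time, integrals or harmonic sum, and the greedy moment appears on one side only. The logarithm enters only through the choice of $\varepsilon$, which is also where the better constant comes from.

## 4. Supplements

We keep the normalization $\eta=1$ and the notation $s,t,r,r'$ for a greedy step.

### 4.1 Proof of Theorem 2

We charge the cost of each item to the utility it gains, as in the classical analyses [10, 11]. We also stop greedy at a threshold, as in [7]. The new step is to apply the Lemma at the stopping state with two different budgets.

If $r(\psi)>0$, the Lemma with $b=\sum_i c_i$ shows that $\lambda(\psi)>0$. Call $1/\lambda(\psi)$ the *price* at $\psi$. By adaptive submodularity, prices never decrease along a run.

For $y>0$, let $\Psi_y$ be the first state of the greedy run that has residual $0$ or price above $y$. The steps taken at prices above $y$ gain exactly $r(\Psi_y)$ in total. A step from $\psi$ costs $\mathbb E[r-r'\mid\psi]/\lambda(\psi)$, so the tower rule gives
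$$\mathbb EG=\mathbb E\sum_{\text{steps}}\frac{r-r'}{\lambda(\psi)}=\int_0^\infty\mathbb E[r(\Psi_y)]\,dy.\tag{4}$$

Fix $y$ and put $Z=C/y$. Let $\psi$ be a possible value of $\Psi_y$ with $r=r(\psi)\ge1$. Since $y\lambda(\psi)<1$, the Lemma with $b=uy$ gives
$$r\Pr[Z\le u\mid\psi]\le\mathbb E[\min(Z,u)\mid\psi]\qquad\text{for all }u>0.$$
Take $u=Q$ and use $r\le Q$. Then take $u=1$ and use $r\ge1$. This gives
$$r\le\mathbb E\big[\min(Z,Q)+Q\,\mathbf 1_{Z>Q}\,\big|\,\psi\big],
\qquad
0\le\mathbb E\big[\min(Z,1)-\mathbf 1_{Z\le1}\,\big|\,\psi\big].$$
Adding the two inequalities yields $r(\psi)\le\mathbb E[h(Z)\mid\psi]$, where
$$h(z)=\begin{cases}\max(2z-1,\,0)&\text{if }z\le1,\\ z+1&\text{if }1<z\le Q,\\ 2Q+1&\text{if }z>Q.\end{cases}$$
Since $h\ge0$, this bound also holds when $r(\psi)=0$.

For each possible value $\psi$, the event $\Psi_y=\psi$ is the event $\psi\subseteq\Phi$. Averaging over $\psi$ therefore gives $\mathbb E[r(\Psi_y)]\le\mathbb E[h(C/y)]$. Insert this in (4) and substitute $z=C/y$:
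$$\mathbb EG\le\mathbb EC\int_0^\infty\frac{h(z)}{z^2}\,dz
=\mathbb EC\cdot\Big[(2\ln2-1)+\Big(\ln Q+1-\frac1Q\Big)+\Big(2+\frac1Q\Big)\Big].$$
The bracket equals $\ln Q+2+2\ln2$. ∎

### 4.2 The order $p+L$ is tight for greedy

In both examples below, $Q$ is a positive integer and one item of cost $1$ achieves $Q$ with certainty. So there is a policy with $C=1$. Greedy breaks ties against this item.

- Take set cover on $\{1,\dots,Q\}$, and add each singleton $\{k\}$ at cost $1/k$. Greedy buys $\{Q\},\dots,\{1\}$ in turn, so $\|G\|_p\ge\ln Q$.
- Alternatively, add $n>p$ independent items of cost $p/n$. Each achieves $Q$ with probability $p/n$ and otherwise gives nothing. Greedy tries these first, so $G>p$ with probability $(1-p/n)^n\to e^{-p}$. Hence $\|G\|_p\ge p/e-o(1)$ as $n\to\infty$.

Thus the bound $\|G\|_p\le e(p+L)\|C\|_p$ is tight up to an absolute constant.

### 4.3 Several functions

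The paper [1] also treats functions $f_1,\dots,f_m$ that satisfy our assumptions with common $Q$ and $\eta$. Let $U$ be the set of indices $j$ with residual $r_j(\psi)>0$. Greedy now maximizes $c_i^{-1}\sum_{j\in U}\Delta_j(i\mid\psi)/r_j(\psi)$. Let $G_j$ and $C_j$ be the costs at which greedy and $\sigma$ first cover $f_j$. The argument of [1] gives
$$\sum_j\mathbb E[G_j^p]\le(p+1)^{p+1}L^p\sum_j\mathbb E[C_j^p].\tag{5}$$
The split into early and late steps gives a short proof of this too, although here we do use the harmonic sum, as in [1, 5].

For a greedy step from $\psi$ and $j\in U$, put $x_j=(r_j-r_j')/r_j$. Apply the proof of the Lemma to the monotone, adaptive submodular function $\sum_{j\in U}f_j(\cdot)/r_j(\psi)$. The truncated run of $\sigma$ raises it by at least the number of $j\in U$ with $C_j\le b$. Hence
$$(t-s)\sum_{j\in U}\Pr[C_j\le b\mid\psi]\le b\sum_{j\in U}\mathbb E[x_j\mid\psi].\tag{6}$$

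Let $\beta=(p+1)L$. On every run, summing over the steps that start with $j\in U$,
$$G_j^p\le(\beta C_j)^p+\sum p\,t^{p-1}(t-s)\,\mathbf 1_{C_j\le t/\beta},
\qquad\qquad
\sum t^p x_j\le L\,G_j^p .$$
The first inequality telescopes the early steps and uses $t^p-s^p\le pt^{p-1}(t-s)$ on the late ones. The second holds because $t\le G_j$, the last $x_j$ equals $1$, and every earlier $x_j$ is at most $\ln(r_j/r_j')$.

Sum the first inequality over $j$ and take expectations. The tower rule, (6) with $b=t/\beta$, and the second inequality give
$$\sum_j\mathbb E[G_j^p]\le\beta^p\sum_j\mathbb E[C_j^p]+\frac{pL}{\beta}\sum_j\mathbb E[G_j^p].$$
Since $pL/\beta=p/(p+1)$, this rearranges to (5). ∎
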